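\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dvg}{div}

\begin{document}
\title[Hamiltonian 2-forms on compact K\"ahler manifolds]
{Hamiltonian 2-forms on compact K\"ahler manifolds:\\
a direct proof of the global classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

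\begin{abstract}
We give a short proof of the theorem of Apostolov, Calderbank, Gauduchon and
T\o nnesen-Friedman which classifies compact K\"ahler manifolds with a
hamiltonian $2$-form of arbitrary order. Like theirs, it starts from the local
normal form. It has two parts.

First, one identity for the gradients of the momentum polynomial gives the
torus action, its simplex, the boundary conditions and the Fubini--Study
factors of the quotient. Second, elliptic coordinates realize any such data by
an explicit metric on a projective bundle, which covers the given manifold
because it is complete. No convexity theorem, slice theorem or classification
of toric manifolds is used.
\end{abstract}
\maketitle

Many explicit K\"ahler metrics on projective bundles carry a solution of the
following linear equation, introduced by Apostolov, Calderbank and
Gauduchon~\cite{ACG}.

\begin{defn}
A real $(1,1)$-form $\phi$ on a K\"ahler $2m$-manifold $(M,g,J,\omega)$ is
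\emph{hamiltonian} if, with $\trace\phi=\langle\phi,\omega\rangle$,
\begin{equation}\label{ham}
2\nabla_X\phi=d\trace\phi\wedge JX-Jd\trace\phi\wedge X
\qquad\text{for all }X\in TM.
\end{equation}
For $m=1$ one asks that $J\grad\trace\phi$ be a Killing vector field.
\end{defn}

With T\o nnesen-Friedman, these authors proved in \cite[Theorem~5]{ACGT2} that
a compact K\"ahler manifold with such a form is covered by a blow-down of a
projective bundle over a K\"ahler product, and they determined which bundles
and metrics occur. Our purpose is to prove this result, which is
Theorem~\ref{main} below, by elementary riemannian geometry.

The only fact about hamiltonian $2$-forms that we assume is the local normal
form, in terms of which the global theorem is stated. The \emph{momentum
polynomial} of $\phi$ is its characteristic polynomial as a hermitian
endomorphism of $(TM,J)$.

\begin{thm}\label{local}\textup{\cite{ACG}}
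The momentum polynomial of a hamiltonian $2$-form $\phi$ on a connected
K\"ahler manifold $M$ is the product of
\[
p_{\mathrm c}(t)=\prod_{a=1}^N(t-\eta_a)^{d_a}\quad\text{and}\quad
P(t)=\prod_{i=1}^\ell(t-\xi_i)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r},
\]
where the $\eta_a$ are distinct constants, the $\sigma_r$ Poisson commute, and
the fields $K_r=J\grad\sigma_r$ $(1\le r\le\ell)$ are Killing and are
independent on a connected dense open set $M^0$. Locally, $M^0$ fibres over a
product of positive or negative definite K\"ahler $2d_a$-manifolds
$(S_a,g_a,\omega_a)$, and there are functions $\Theta_i$ of one variable and
$1$-forms $\theta_r$, with $\theta_r(K_s)=\delta_{rs}$, such that
\begin{equation}\label{nf}\begin{gathered}
g=\sum_aP(\eta_a)g_a+\sum_i\Bigl(\frac{P'(\xi_i)}{\Theta_i(\xi_i)}\,d\xi_i^2
+\frac{\Theta_i(\xi_i)}{P'(\xi_i)}\,\vartheta_i^2\Bigr),\\
\omega=\sum_aP(\eta_a)\omega_a+\sum_id\xi_i\wedge\vartheta_i,\qquad
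\phi=\sum_a\eta_aP(\eta_a)\omega_a+\sum_i\xi_i\,d\xi_i\wedge\vartheta_i,\\
\vartheta_i=\sum_r\frac{\partial\sigma_r}{\partial\xi_i}\,\theta_r,\qquad
d\theta_r=\sum_a(-1)^r\eta_a^{\ell-r}\omega_a.
\end{gathered}\end{equation}
The integer $\ell$ is the \emph{order} of $\phi$. Conversely, when $g$ is
positive definite, \eqref{nf} defines a K\"ahler structure with a hamiltonian
$2$-form of order $\ell$.
\end{thm}

(The functions called $F_i$ in \cite{ACG,ACGT2} are $p_{\mathrm c}\Theta_i$.)

In \cite{ACGT2} the passage from local to global goes through a classification
of rigid torus actions. It uses the convexity theorem of Atiyah and
Guillemin--Sternberg, symplectic and holomorphic slices, Delzant's theorem, the
theorems of Schwarz and Glaeser on invariant functions, and boundary conditions
for general toric metrics. The later accounts \cite[Appendix~A]{ACGT3} and
\cite[Theorem~7.1]{CEMN} quote the result from there, and we know of no other
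proof for general $\ell$. For $\ell=m$, Kiyohara and Topalov~\cite{KT} reach
$\C P^m$ by way of integrable geodesic flows. The case $\ell=1$ is close to
work of Derdzi\'nski with Maschler~\cite{DM} and with Piccione~\cite{DP}.

We replace that machinery by three observations.
\begin{itemize}
\item Let $b$ be an endpoint of the range of a root $\xi_i$. The
identity~\eqref{key} shows that, where $P(b)$ vanishes, its hessian is a fixed
multiple of a projection. This gives the torus and several bases of its
lattice. Comparing their determinants gives the simplex and the boundary
conditions.
\item If $b$ is also a constant root $\eta_a$, the same identity and the
boundedness of the curvature of $M$ show that $S_a$ has constant holomorphic
sectional curvature.
\item The complement of $M^0$ need not be analysed any further. An explicit
model with the same data covers $M$, so the blow-up can be read off in the
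model.
\end{itemize}

Several ideas are borrowed. Lemmas~\ref{smooth} and~\ref{hess} adapt to $\ell$
potentials arguments made for one in~\cite{DM}. The four vertices in
Proposition~\ref{torus} are modelled on the quadrilateral of
\cite[\S3.1]{ACGT2}, and isometries are extended by completeness in
\cite[\S1.4]{ACGT2}. The bundles of section~\ref{s:model} appear
in~\cite{ACGT2}, and for $\ell=1$ our reference metric is the canonical metric
of \cite[\S1]{ACGT3}. Comparing metrics at fixed symplectic form, and then
matching their complex structures, is the method of Guillemin~\cite{Gui} and
Abreu~\cite{Abr}, as used in \cite{ACGT2,ACGT3}. Elliptic coordinates go back
to Jacobi and Neumann.

We use freely the de Rham decomposition theorem and the formulae of Gauss and
O'Neill~\cite{Besse,KN}, together with three other classical facts.
\begin{itemize}
\item A smooth even function of $s\in\R$ is a smooth function of
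$s^2$~\cite{Whi}.
\item A complete simply connected K\"ahler manifold of constant positive
holomorphic sectional curvature is $\C P^d$ with a Fubini--Study
metric~\cite[IX.7]{KN}.
\item A closed real $(1,1)$-form with integral class is the Chern form of a
hermitian holomorphic line bundle. (The connection given by~\cite{Kos} defines
the holomorphic structure.)
\end{itemize}

Section~\ref{s:prelim} contains three general lemmas. In section~\ref{s:data}
we extract the data from a compact manifold, and in section~\ref{s:model} we
build a manifold from the data. Section~\ref{s:global} combines the two;
Remark~\ref{compare} there explains four small amendments to the wording
of~\cite{ACGT2}. Until then we assume $\ell\ge1$.

\tableofcontents

\section{Metrics in normal form}\label{s:prelim}

\subsection{The regular set}

We put $K(t)=J\grad P(t)=\sum_{r\ge1}(-1)^rt^{\ell-r}K_r$ and
$\theta=\sum_r\theta_rK_r$, so that the last equation of \eqref{nf} reads
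$d\theta=\sum_a\omega_a\otimes K(\eta_a)$. On $1$-forms, $J\alpha=-\alpha\circ
J$. Differentiating $P(\xi_i)=0$ gives
\begin{equation}\label{dxi}
P'(\xi_i)\,d\xi_i=-dP(t)\big|_{t=\xi_i}
=\sum_r(-1)^{r-1}\xi_i^{\ell-r}d\sigma_r.
\end{equation}

\begin{rem}\label{regular}
We take $M^0$ to be the whole set where the $K_r$ are independent. It is
connected, being the complement of the zero set of a holomorphic $\ell$-vector.
If \eqref{nf} is known on a dense open subset, it holds throughout $M^0$, for
the following reason. On $M^0$ the map $\bs=(\sigma_1,\dots,\sigma_\ell)$ is
open and $P$ has only real roots, so the roots $\xi_1<\dots<\xi_\ell$ are
simple and smooth. The fields $e_i=\grad\xi_i/|d\xi_i|^2$ are therefore smooth.
In \eqref{nf} they are $\partial/\partial\xi_i$, and
\[
\dvg e_i=\sum_a\frac{d_a}{\xi_i-\eta_a}+\sum_{k\ne i}\frac1{\xi_i-\xi_k},
\]
so $\xi_i\neq\eta_a$ on $M^0$. Now $\theta$ is the orthogonal projection onto
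the span of the $K_r$, $P(\eta_a)g_a$ is the restriction of $g$ to the
$\eta_a$-eigenspace of $\phi$, and $\Theta_i(\xi_i)$ is the function
$h_i=P'(\xi_i)|d\xi_i|^2$. All of these are globally defined and smooth on
$M^0$, and the differential identities between them which express the normal
form persist by continuity.
\end{rem}

Suppose that $D$ is a product of $\ell$ disjoint open intervals, with
coordinates $\xi_i$, and that $Y\to S$ is a principal bundle under an
$\ell$-torus $\T$, with connection $\theta$. Suppose that \eqref{nf} defines a
K\"ahler structure on $D\times Y$, with $\Theta_i=\Theta$ and with
$g_a,\omega_a$ pulled back from $S$. Since
$\vartheta_i=P'(\xi_i)Jd\xi_i/\Theta(\xi_i)$, equation~\eqref{dxi} gives
\begin{equation}\label{y}
\theta_r=Jdy_r,\qquad\text{where}\quad
y_r=(-1)^{r-1}\sum_i\int^{\xi_i}\frac{t^{\ell-r}\,dt}{\Theta(t)}.
\end{equation}

\begin{lemma}\label{principal}
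If the fields $\grad\sigma_r$ are complete on $D\times Y$, then $y\colon
D\to\R^\ell$ is a diffeomorphism taking them to $\partial/\partial y_r$. It
identifies $D\times Y$ with the holomorphic principal $\T^c$-bundle
$\R^\ell\times Y=Y\times_\T\T^c$ defined by $\theta$, which does not depend on
$\Theta$.
\end{lemma}
\begin{proof}
The fields $\grad\sigma_r=-JK_r$ form the frame of $D$ dual to the $dy_r$. So
they generate a transitive action of $\R^\ell$ on $D$, which $y$ intertwines
with translations. Hence $y$ is bijective. The complex structure is determined
by that of $S$ and by $Jdy_r=\theta_r$.
\end{proof}

\subsection{Two extension lemmas}

\begin{lemma}\label{divided}
Let $P$ be a monic polynomial whose coefficients are smooth functions on a
manifold $X$. Suppose that its roots $\xi_1,\dots,\xi_\ell$ lie in a compact
interval $I$ and are simple on a dense open set. Then, for $u\in C^\infty(I)$,
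\[
\langle u\rangle:=\sum_i\frac{u(\xi_i)}{P'(\xi_i)},\qquad \sum_iu(\xi_i)
\qquad\text{and}\qquad\sum_iu(\xi_i)P'(\xi_i)\,d\xi_i^2
\]
extend smoothly to $X$.
\end{lemma}
\begin{proof}
If $u$ is a polynomial, then $\langle u\rangle$ is the sum of the residues of
$u/P$, which is a polynomial in $\bs$. Each of its partial derivatives of order
$n$ is a fixed multiple of the sum of the residues of some $t^ku/P^{n+1}$. That
sum is the divided difference of $t^ku$ at the roots, each taken $n+1$ times.
For roots in $I$, the mean value theorem for divided differences bounds it by a
constant times $\|u\|_{C^{(n+1)\ell}(I)}$. Thus if polynomials $u_\nu$ tend to
$u$ in $C^\infty(I)$, the functions $\langle u_\nu\rangle$ converge in
$C^\infty(X)$. The other two expressions equal
$\sum_{r<\ell}(-1)^r(\ell-r)\sigma_r\langle t^{\ell-r-1}u\rangle$ and, by
\eqref{dxi}, $\sum_{r,s}(-1)^{r+s}\langle t^{2\ell-r-s}u\rangle\,
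d\sigma_r\,d\sigma_s$.
\end{proof}

\begin{lemma}\label{extend}
Let $X$ and $M$ be connected K\"ahler manifolds, with $M$ complete, and let
$Z\subset X$ be a finite union of closed complex submanifolds of positive
codimension. Every holomorphic local isometry $X\smallsetminus Z\to M$ extends
to a holomorphic local isometry $X\to M$.
\end{lemma}
\begin{proof}
Since $Z$ has real codimension at least two, a path with ends outside $Z$ can
be moved off $Z$ with arbitrarily small change in length. So the map does not
increase the distance of $X$, and it extends continuously. The extension is
holomorphic by Riemann's theorem, and it preserves the metric tensor by
continuity.
\end{proof}

\section{The torus action and its quotient}\label{s:data}

In this section $M$ is compact and connected, and $\phi$ has order $\ell$. The
ordered roots $\xi=(\xi_1,\dots,\xi_\ell)$ are continuous on $M$.

\subsection{The range of the roots}

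\begin{prop}\label{box}
There are numbers $\alpha_1<\beta_1\le\alpha_2<\dots\le\alpha_\ell<\beta_\ell$
such that, with $D=\prod_i(\alpha_i,\beta_i)$, we have $\xi(M)=\overline D$ and
$M^0=\xi^{-1}(D)\cong D\times Y$. Here $Y$ is compact, and
$\theta,g_a,\omega_a$ are pulled back from $Y$.

Moreover $h_i=\Theta(\xi_i)$ for a continuous function $\Theta$ on
$\bigcup_i[\alpha_i,\beta_i]$ which vanishes at the endpoints, and which is
smooth with sign $(-1)^{\ell-i}$ on $(\alpha_i,\beta_i)$. No $\eta_a$ lies in
one of these open intervals.
\end{prop}
\begin{proof}
The Gram determinant $G=\det g(K_r,K_s)$ is continuous on $M$ and vanishes
exactly outside $M^0$. The square of the Jacobian of $\xi\mapsto\bs$ is
$\prod_i|P'(\xi_i)|$, so $G=\prod_i|h_i|$ on $M^0$.

Fix $i$. Parameterize the maximal integral curve of $e_i$ through $x\in M^0$ by
$t=\xi_i$. Let $I_x$ be its domain, a bounded interval, and let
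$\Theta_x(t)\ne0$ be the value of $h_i$ along it. For $k\ne i$, both $\xi_k$
and $h_k$ are constant on the curve. At each end the curve leaves every compact
set $\{G\ge\varepsilon\}$, so $\Theta_x\to0$ at both ends of $I_x$.

We claim that $(I_x,\Theta_x)$ is independent of $x$. It is constant along
integral curves, and $M^0$ is connected, so it suffices to let $x$ range over a
compact path $C$ in a level set of $\xi_i$. By compactness,
$I=\bigcap_{x\in C}I_x$ is an open interval. For $t\in I$ the flow carries $C$
to a path in $\{\xi_i=t\}$, on which $h_i$ is constant because $dh_i\wedge
d\xi_i=0$. Thus the $\Theta_x$ agree on $I$. An endpoint of $I$ is an endpoint
of some $I_x$, so their common value tends to zero there. It is therefore an
endpoint of every $I_x$, which proves the claim.

Write $I_x=(\alpha_i,\beta_i)$, and let $Y$ be a fibre of $\xi\colon M^0\to D$.
The commuting flows of the $e_i$ identify $M^0$ with $D\times Y$. They preserve
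the tensors $\theta,g_a,\omega_a$, which annihilate the $e_i$. On $M^0$ we have
$\xi_i<\xi_{i+1}$ and $\xi_i\ne\eta_a$, so the intervals are disjoint and avoid
the $\eta_a$. The sign of $h_i$ is that of $P'(\xi_i)$. Finally, compactness
and density give $\xi(M)=\overline D$ and $G=\prod_i|\Theta(\xi_i)|$ on $M$.
Hence $M^0=\xi^{-1}(D)$, and $Y$ is compact.
\end{proof}

\subsection{Behaviour at the endpoints}

Let $b$ be an endpoint of one of the intervals. The function $P(b)$ has no zero
on $M^0$, so it does not change sign on $M$. Every zero $o$ of $P(b)$ is thus a
critical point. Let $H_b$ be the hessian there, viewed as an endomorphism of
$T_oM$. Since $K(b)$ is a nontrivial holomorphic Killing field vanishing at
$o$, this endomorphism is nonzero and commutes with $J$. The time $s$ flow of
$K(b)$ has differential $\exp(sJH_b)$ at $o$.

\begin{lemma}\label{smooth}
$\Theta$ extends to a smooth function on $\R$.
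\end{lemma}
\begin{proof}
The polynomial $R(t)=-g(dP(t),d\sigma_1)$ has smooth coefficients on $M$. It
satisfies $R(\xi_i)=\Theta(\xi_i)$ on $M^0$ by \eqref{dxi}, and hence on $M$.

Given an endpoint $b$, choose $o\in M$ with $\xi_i(o)=b$ for each of the one or
two indices $i$ whose interval ends at $b$. Let $v$ be an eigenvector of $H_b$
with eigenvalue $k\ne0$, and put $\gamma(s)=\exp_o(sv)$. The time $\pi/k$ flow
of $K(b)$ reverses $\gamma$ and preserves $P$ and $R$. Their coefficients are
therefore even along $\gamma$, so that
\[
P(t)|_{\gamma(s)}=\tilde P(s^2,t),\qquad R(t)|_{\gamma(s)}=\tilde R(s^2,t)
\]
for smooth functions $\tilde P(w,t)$ and $\tilde R(w,t)$. As
$\partial_w\tilde P(0,b)=k|v|^2/2\ne0$, the zero set of $\tilde P$ near $(0,b)$
is a smooth graph $w=w(t)$.

For small $s\ne0$, $b$ is not a root of $P$ at $\gamma(s)$. So, for each of our
indices, $t=\xi_i(\gamma(s))$ sweeps out a neighbourhood of $b$ in
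$[\alpha_i,\beta_i]$. For these $t$ we have $s^2=w(t)$, and hence
$\Theta(t)=\tilde R(w(t),t)$. The right hand side is smooth near $b$.
\end{proof}

\begin{lemma}\label{hess}
For any two endpoints $b,b'$ there is a smooth function $f$ on $M$ with
\begin{equation}\label{key}
g\bigl(dP(b),dP(b')\bigr)=-\delta_{bb'}\,\Theta'(b)P(b)+f\,P(b)P(b').
\end{equation}
Consequently $\Theta'(b)\ne0$, and $\Pi_b=-2H_b/\Theta'(b)$ is a nonzero
orthogonal projection at each zero of $P(b)$. If $b\neq b'$, then
$\Pi_b\Pi_{b'}=0$ at each common zero of $P(b)$ and $P(b')$.
\end{lemma}
\begin{proof}
On $M^0$ we have $dP(b)=P(b)\sum_id\xi_i/(\xi_i-b)$, so the left hand side of
\eqref{key} is
\[
P(b)P(b')\sum_i\frac{\Theta(\xi_i)}{(\xi_i-b)(\xi_i-b')P'(\xi_i)}.
\]
By Lemma~\ref{smooth}, the function
\[
u(t)=\frac{\Theta(t)}{(t-b)(t-b')}-\delta_{bb'}\frac{\Theta'(b)}{t-b}
\]
is smooth. Since $\sum_i1/((\xi_i-b)P'(\xi_i))=-1/P(b)$, we obtain \eqref{key}
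with $f=\langle u\rangle$, which is smooth by Lemma~\ref{divided}.

At a common zero, $H_b$ and $H_{b'}$ commute because $K(b)$ and $K(b')$ do. The
second order terms of \eqref{key} then give
$H_bH_{b'}=-\frac12\delta_{bb'}\Theta'(b)H_b$. As $H_b$ is symmetric and
nonzero, the remaining assertions follow.
\end{proof}

\subsection{The lattice and the simplex}

Given $\beta_0<\dots<\beta_\ell$, we write
\[
q(t)=\prod_{j=0}^\ell(t-\beta_j),\qquad q_j(t)=\frac{q(t)}{t-\beta_j},\qquad
\mu_j=\frac{P(\beta_j)}{q_j(\beta_j)}.
\]
Lagrange interpolation gives
\begin{equation}\label{lagrange}
P(t)=\sum_j\mu_jq_j(t),\qquad\sum_j\mu_j=1.
\end{equation}
Thus the $\mu_j$ are barycentric coordinates of $\bs$ with respect to a simplex
$\Delta$, whose facets are $F_j=\Delta\cap\{\mu_j=0\}$. Counting sign changes,
we see that the $\mu_j$ are all positive if and only if $P$ has a root in each
$(\beta_{i-1},\beta_i)$. So $\xi\mapsto\bs$ maps
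$\prod_i(\beta_{i-1},\beta_i)$ diffeomorphically onto the interior of $\Delta$.

\begin{prop}\label{torus}
The $K_r$ generate an $\ell$-torus $\T$ of isometries, acting freely on $M^0$.
With $\beta_0:=\alpha_1$, we have $\alpha_i=\beta_{i-1}$ for all $i$, and there
is a constant $c>0$ such that
\begin{equation}\label{bc}
(-1)^{\ell-i}\Theta>0\text{ on }(\beta_{i-1},\beta_i),\qquad
\Theta(\beta_j)=0,\qquad\Theta'(\beta_j)=-c\,q_j(\beta_j).
\end{equation}
Any $\ell$ of the fields $X_j=\frac2cJ\grad\mu_j$ $(0\le j\le\ell)$ form a
basis for the lattice of $\T$.
\end{prop}
\begin{proof}
For an endpoint $b$, put $X_b=-2K(b)/\Theta'(b)$. By a \emph{vertex} we mean a
corner of $\overline D$ with distinct coordinates, identified with the set $V$
of those coordinates. Relative to the $K_r$, the fields $X_b$ $(b\in V)$ have
Vandermonde determinant $\pm2^\ell\delta(V)$, where
\[
\delta(V)=\prod_{b<b'\text{ in }V}(b'-b)\Big/\prod_{b\in V}|\Theta'(b)|.
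\]
So they are a basis of the span $\mathfrak t$ of the $K_r$. At any point $o$
over $V$ they all vanish, and the time $2\pi$ flow $\tau$ of $\sum n_bX_b$ has
differential $\exp(2\pi J\sum n_b\Pi_b)$. An isometry is determined by its
$1$-jet at a point, so by Lemma~\ref{hess}, $\tau$ is the identity if and only
if all the $n_b$ are integers. Hence $\mathfrak t$ generates a torus, and
\emph{every} vertex gives a basis of its lattice. In particular, $\delta(V)$ is
independent of $V$.

Suppose $\tau$ fixes a point of $M^0=D\times Y$. It commutes with the $e_i$, so
it fixes the slice $D\times\{\mathrm{pt}\}$ through that point. Choose $o$ over
$V$ in the closure of the slice. Then $\tau$ fixes points $\exp_ov\in M^0$ with
$v$ arbitrarily small, and so $d\tau(v)=v$. No $\Pi_bv$ is zero, since $X_b$
would otherwise vanish at $\exp_ov$. Thus all the $n_b$ are integers, and the
action on $M^0$ is free.

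Suppose next that $\beta_i<\alpha_{i+1}$ for some $i$. There are then four
vertices
\[
\{\alpha_1,\dots,\alpha_{i-1},s,t,\beta_{i+2},\dots,\beta_\ell\},\qquad
s\in\{\alpha_i,\beta_i\},\quad t\in\{\alpha_{i+1},\beta_{i+1}\}.
\]
On them, $\delta$ is the product of $t-s$, a function of $s$ and a function of
$t$. Since $\delta$ is a nonzero constant,
\[
(\alpha_{i+1}-\alpha_i)(\beta_{i+1}-\beta_i)
=(\beta_{i+1}-\alpha_i)(\alpha_{i+1}-\beta_i).
\]
This says that $(\beta_i-\alpha_i)(\beta_{i+1}-\alpha_{i+1})=0$, which is
false.

So the intervals abut, and the vertices are the sets $V_j=\{\beta_k:k\ne j\}$.
Up to a factor independent of $j$, $\delta(V_j)$ equals
$|\Theta'(\beta_j)/q_j(\beta_j)|$, which is therefore a constant $c>0$. As
$\Theta$ has the sign of $-q$ on $[\beta_0,\beta_\ell]$, we get \eqref{bc}, and
$X_{\beta_j}=X_j$.
\end{proof}

Since $\sum_jX_j=0$, we may identify $\T$ with $(S^1)^{\ell+1}/S^1$, the $j$th
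circle being generated by $X_j$. By \eqref{lagrange},
\begin{equation}\label{KX}
K(t)=\tfrac c2\sum_jq_j(t)X_j.
\end{equation}
For any constants $C_a$, the last equation of \eqref{nf} is thus equivalent to
\begin{equation}\label{curv}
d\theta=\sum_{j,a}\lambda_{ja}\,\omega_a\otimes X_j,\qquad\text{where}\quad
\lambda_{ja}=\tfrac c2\bigl(q_j(\eta_a)+C_aq(\eta_a)\bigr).
\end{equation}

\subsection{The quotient}

By Proposition~\ref{torus}, $Y$ is a principal $\T$-bundle with connection
$\theta$ over a compact manifold $S_\Delta$. The fields $\grad\sigma_r$ are
complete on $M$ and commute with $\T$, so they preserve $M^0$.
Lemma~\ref{principal} shows that $M^0\to S_\Delta$ is a holomorphic principal
$\T^c$-bundle; that is, $S_\Delta$ is the stable quotient of $M$.

For $\xi\in D$ the quotient metric $\sum_aP(\eta_a)g_a$ is a local K\"ahler
product. By de Rham's theorem, the universal cover of $S_\Delta$ is a product
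$S=\prod_aS_a$ of complete simply connected K\"ahler manifolds
$(S_a,\pm g_a,\pm\omega_a)$. Here $\pm$ is the sign of $P(\eta_a)$ on $D$. We
let $\cC$ be the set of $a$ with $\eta_a\in\{\beta_0,\dots,\beta_\ell\}$.

\begin{defn}\label{data}
\emph{Projective data} consist of constants $c>0$, $\beta_0<\dots<\beta_\ell$
and $C_1,\dots,C_N$, distinct constants $\eta_1,\dots,\eta_N$, connected
K\"ahler $2d_a$-manifolds $(S_a,\pm g_a,\pm\omega_a)$, and a smooth function
$\Theta$ on $[\beta_0,\beta_\ell]$ satisfying \eqref{bc}, such that:
\begin{enumerate}
\item $P(\eta_a)g_a>0$ for $\xi\in D=\prod_i(\beta_{i-1},\beta_i)$, so that
$\eta_a\notin[\beta_0,\beta_\ell]$ for $a\notin\cC$;
\item if $\eta_a=\beta_j$, then $S_a=\C P^{d_a}$ and $\pm g_a$ is the
Fubini--Study metric of holomorphic sectional curvature $\pm c\,q_j(\beta_j)$;
\item all the classes $\lambda_{ja}[\omega_a/2\pi]$ are integral.
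\end{enumerate}
\end{defn}

In case (ii), $\lambda_{ka}=0$ for $k\ne j$, while $\lambda_{ja}g_a$ is
positive with holomorphic sectional curvature $2$. So
$-\lambda_{ja}\omega_a/2\pi$ is the standard Chern form of $\cO(-1)$, and (iii)
is automatic for $a\in\cC$.

\begin{prop}\label{necessary}
Fix $k\in\{0,\dots,\ell\}$. Put $C_a=1/(\beta_k-\eta_a)$ for $a\notin\cC$, and
$C_a=0$ for $a\in\cC$. Then the objects obtained from $M$ are projective data.
\end{prop}
\begin{proof}
Only (ii) and (iii) remain to be checked.

(ii) Let $v$ be a unit vector in the $\eta_a$-eigenspace at a point of
$\{\xi\}\times Y$, and put $n=\grad\log|P(\eta_a)|$. By \eqref{nf}, the second
fundamental form of $\{\xi\}\times Y$ restricts to $-\frac12g\otimes n$ on this
eigenspace. For horizontal extensions, the vertical part of $[v,Jv]$ is
$-d\theta(v,Jv)=-Jn$. By the formulae of Gauss and O'Neill, the image in
$S_\Delta$ of the plane $v\wedge Jv$ has curvature
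$\sec_M(v,Jv)+\frac14|n|^2+\frac34|n|^2$ in the quotient metric. Its curvature
for $\pm g_a$ is therefore
\[
\kappa=|P(\eta_a)|\sec_M(v,Jv)+\frac{|dP(\eta_a)|^2}{|P(\eta_a)|}.
\]
Let $\eta_a=\beta_j$. Since $M$ is compact, \eqref{key} gives
$\kappa=\mp\Theta'(\beta_j)+O(|P(\beta_j)|)$. Keep the plane in $S_\Delta$
fixed, and move $\xi$ so that $P(\beta_j)\to0$. As $\kappa$ does not change,
$\kappa=\pm c\,q_j(\beta_j)$, which is positive. This proves (ii), because
$S_a$ is complete and simply connected.

(iii) The character $t_j/t_k$ of $\T$ associates to $Y$ a circle bundle with
curvature $\sum_a(\lambda_{ja}-\lambda_{ka})\omega_a$, by \eqref{curv}. Pull it
back to a factor $S_a$ with $a\notin\cC$, and note that $\lambda_{ka}=0$ by the
choice of $C_a$.
\end{proof}

\section{Metrics on projective bundles}\label{s:model}

We now start from arbitrary projective data. The $S_a$ need not be compact or
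simply connected. We write $\PP(E)$ for the bundle of lines in a vector bundle
$E$.

\subsection{The bundle and its blow-up}\label{s:bundle}

Choose hermitian holomorphic line bundles $\cL_{j,a}\to S_a$ with Chern forms
$-\lambda_{ja}\omega_a/2\pi$. We take the trivial bundle when $\lambda_{ja}=0$,
and $\cO(-1)$ when $\eta_a=\beta_j$. Let $L_j=\bigotimes_a\cL_{j,a}$ over
$S=\prod_aS_a$, omitting pullbacks from the notation. Put $n_j=d_a$ if
$\beta_j=\eta_a$, and $n_j=0$ if $\beta_j$ is none of the $\eta_a$. Over
$S'=\prod_{a\notin\cC}S_a$, define
\[
E_j=\C^{n_j+1}\otimes\bigotimes_{a\notin\cC}\cL_{j,a},\qquad
X=\PP(E_0\oplus\dots\oplus E_\ell),
\]
and call the complex structure $J_0$. The torus $\T=(S^1)^{\ell+1}/S^1$ acts by
scalars on the summands, with generators $X_j$, and we define the $K_r$ by
\eqref{KX}. Let $X^0$ be the complement of the mutually transverse submanifolds
$Z_j=\{z_j=0\}$; it is the set where $\T$ acts freely.

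The fibre product of the $\PP(E_j)$ over $S'$ is $S$, and the tautological line
in $E_j$ is $L_j$. Blowing up the zero section of each $E_j$ thus turns
$\bigoplus E_j\to S'$ into $\bigoplus L_j\to S$. Dividing the nonzero vectors
by scalars, we find that the blow-up of $X$ along $Z_0,\dots,Z_\ell$, in any
order, is
\begin{equation}\label{blowup}
\hat X=\PP(L_0\oplus\dots\oplus L_\ell)=X^0\times_{\T^c}\C P^\ell\to S.
\end{equation}
The blow-up along $Z_j$ is nontrivial exactly when $n_j>0$.

Set $\mu_j=|z_j|^2/|z|^2$ and define $P$ by \eqref{lagrange}. Its coefficients
are smooth on $X$, and
\begin{equation}\label{elliptic}
\sum_j\frac{\mu_j}{t-\beta_j}=\frac{P(t)}{q(t)}.
\end{equation}
Its roots $\xi_i$ are the classical elliptic coordinates. Together with the
unit vectors $z_j/|z_j|$, they identify $X^0$ with $D\times Y_X$, where
$Y_X\to S$ is the fibre product of the circle bundles of the $L_j$, divided by
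the diagonal circle. These circle bundles have connection forms
$\psi_j=J_0d\log|z_j|$, with $d\psi_j=\sum_a\lambda_{ja}\omega_a$. Hence
$\theta=\sum_j\psi_jX_j$ is a connection on $Y_X$ satisfying \eqref{curv}. Now
\eqref{nf}, with $\Theta_i=\Theta$, defines $g$, $\omega$ and $\phi$ on $X^0$.
Only $g$ depends on $\Theta$.

\subsection{The reference metric}

Let $g_0$ be the metric \eqref{nf} given by the polynomial $\Theta_0=-cq$,
which satisfies \eqref{bc}.

\begin{lemma}\label{FS}
The tensors $g_0$, $\omega$ and $\phi$ extend smoothly to $X$, and
$(g_0,J_0,\omega)$ is a K\"ahler structure on $X$.
\end{lemma}
\begin{proof}
At $[z]$, with $|z|=1$, the Chern connection splits $TX$ as $TS'\oplus
z^\perp$. Let $B$ act on $E_j$ by $\beta_j$. Define a hermitian metric $g'$ and
a hermitian endomorphism $A$, both smooth on $X$, as follows. The splitting is
orthogonal. On $TS_a\subset TS'$, $g'=P(\eta_a)g_a$ and $A=\eta_a$. On
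$z^\perp$, $g'=\frac4c|\cdot|^2$, and $A$ is $B$ followed by the orthogonal
projection to $z^\perp$. It suffices to show that $g'$, $g'(J_0\cdot,\cdot)$
and $g'(J_0A\cdot,\cdot)$ agree on $X^0$ with $g_0$, $\omega$ and $\phi$. We do
this by diagonalizing $A$.

If $\eta_a=\beta_j$, then $A=\eta_a$ on $E_j\cap z_j^\perp$, and this space
projects isomorphically to $TS_a$. There $|\cdot|^2/\mu_j$ is the Fubini--Study
metric of curvature $4$, which is $\frac c4q_j(\beta_j)g_a$. So
$g'=P(\eta_a)g_a$ on this space too.

Next, $\partial\mu_j/\partial\xi_i=\mu_j/(\xi_i-\beta_j)$, so
$\partial/\partial\xi_i$ is represented by $e_i=\frac12(\xi_i-B)^{-1}z$.
Evaluating \eqref{elliptic} and its $t$-derivative at $\xi_i$, we get
$e_i\in z^\perp$ and
\[
g'(e_i,e_i)=\frac1c\sum_j\frac{\mu_j}{(\xi_i-\beta_j)^2}
=\frac{P'(\xi_i)}{\Theta_0(\xi_i)}.
\]
Also $Be_i=\xi_ie_i-\frac12z$, so $Ae_i=\xi_ie_i$. Counting dimensions, we have
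found all the eigenspaces. The $d\mu_k$ vanish on $TS'$, on $E_j\cap z_j^\perp$
and on $J_0e_i$, and therefore
\[
g'=\sum_aP(\eta_a)g_a+\sum_i\frac{P'(\xi_i)}{\Theta_0(\xi_i)}
\bigl(d\xi_i^2+(J_0d\xi_i)^2\bigr).
\]

It remains to compute $\vartheta_i$. Putting $t=\beta_j$ in \eqref{KX} gives
$X_j=\frac2c\sum_r(\partial\mu_j/\partial\sigma_r)K_r$. Moreover
$\psi_j-\frac12J_0d\log\mu_j$ is independent of $j$, and $\sum_j\mu_j=1$.
Hence, by \eqref{elliptic} and \eqref{dxi},
\[
\vartheta_i=\frac2c\sum_j\frac{\partial\mu_j}{\partial\xi_i}\psi_j
=\frac1c\sum_j\frac{J_0d\mu_j}{\xi_i-\beta_j}
=\frac{P'(\xi_i)}{\Theta_0(\xi_i)}J_0d\xi_i.
\]
Substituting this in \eqref{nf} gives the three required equalities.
\end{proof}

\subsection{The general metric}

\begin{prop}\label{sufficient}
For any projective data, \eqref{nf} extends to a K\"ahler structure
$(g,J,\omega)$ on $X$ for which $\phi$ is hamiltonian of order $\ell$. There is
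a $\T^c$-equivariant biholomorphism $(X,J)\to(X,J_0)$ preserving each $Z_j$ and
the projection $X^0\to S$. If the $S_a$ are complete, so is $g$.
\end{prop}
\begin{proof}
By \eqref{bc}, $\Theta$ and $\Theta_0$ have simple zeros at the $\beta_j$ and
agree to first order there. So $u=1/\Theta-1/\Theta_0$ and
$v=(\Theta-\Theta_0)/\Theta_0^2$ are smooth on $[\beta_0,\beta_\ell]$. By
Lemma~\ref{divided},
\[
g-g_0=\sum_iP'(\xi_i)\bigl(u(\xi_i)\,d\xi_i^2+v(\xi_i)(J_0d\xi_i)^2\bigr)
\]
extends smoothly to $X$. Since $\omega$ is nondegenerate on $X$, the
endomorphism $J$ with $g=\omega(\cdot,J\cdot)$ extends too. By continuity
$J^2=-1$, so $g$ is nondegenerate, hence positive. The K\"ahler and hamiltonian
conditions hold on $X^0$ by Theorem~\ref{local}, and thus everywhere.

The gradients of the $\sigma_r$, for either metric, are tangent to the compact
fibres of $X\to S'$, so they are complete. They commute with $\T$, so they
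preserve $X^0$. Let $y$ and $y^0$ be the maps \eqref{y} for $\Theta$ and
$\Theta_0$. By Lemma~\ref{principal},
$\Phi=((y^0)^{-1}\circ y)\times\mathrm{id}$ is an equivariant biholomorphism
$(X^0,J)\to(X^0,J_0)$ over $S$. By Lemma~\ref{divided}, the differences
\[
w_r=y_r-y_r^0=(-1)^{r-1}\sum_i\int^{\xi_i}t^{\ell-r}u(t)\,dt
\]
are smooth on $X$. Now $\Phi$ moves a point $x$ along the $g_0$-gradients of
the $\sigma_r$ for times $w_r(x)$, and $\Phi^{-1}$ moves $x$ along their
$g$-gradients for times $-w_r(x)$. Both prescriptions define smooth maps of
$X$, which by continuity are mutually inverse and holomorphic. The first
preserves the orbits of the standard $\T^c$-action, and hence each $Z_j$.

Finally, $X\to S'$ is proper and $g\ge\varepsilon\sum_{a\notin\cC}(\pm g_a)$
for some $\varepsilon>0$. This gives completeness.
\end{proof}

\section{The global classification}\label{s:global}

We can now prove the theorem of Apostolov, Calderbank, Gauduchon and
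T\o nnesen-Friedman. As in \cite{ACGT2}, the factors $S_a$ may be noncompact,
and \emph{Hodge} means that a nonzero multiple of the K\"ahler class is
integral.

\begin{thm}\label{main}\textup{\cite{ACGT2}}
Let $\phi$ be a hamiltonian $2$-form of order $\ell\ge0$ on a compact connected
K\"ahler manifold $(M,g,J,\omega)$, with the notation of
Theorem~\textup{\ref{local}}.
\begin{enumerate}
\item The map $\bs$ is a momentum map for an $\ell$-torus $\T$ of isometries.
Its image is a Delzant simplex $\Delta$, whose interior corresponds to
$\xi\in\prod_i(\beta_{i-1},\beta_i)$ for some $\beta_0<\dots<\beta_\ell$.

\item The blow-up $\hat M$ of $M$ along the preimages of the facets
$F_0,\dots,F_\ell$ of $\Delta$ is $\T^c$-equivariantly biholomorphic to a
bundle $\PP(\cL_0\oplus\dots\oplus\cL_\ell)$ over the stable quotient
$S_\Delta$. The holomorphic line bundles $\cL_j$ are unique up to a common
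tensor factor.

\item $S_\Delta$ is covered by a product $S$ of K\"ahler $2d_a$-manifolds
$(S_a,\pm g_a,\pm\omega_a)$, which are Hodge if $\ell\ge1$. Up to a common
tensor factor, the $\cL_j$ pull back to $\bigotimes_a\cL_{j,a}$, for
holomorphic line bundles $\cL_{j,a}\to S_a$ with
\begin{equation}\label{chern}
c_1(\cL_{j,a})=-\frac c2\Bigl(\prod_{k\ne j}(\eta_a-\beta_k)\Bigr)
\bigl(C_a(\eta_a-\beta_j)+1\bigr)[\omega_a/2\pi],
\end{equation}
where $c>0$ and the $C_a$ are constants. In particular these classes are
integral. The common factor can be taken to be trivial unless every $\beta_j$
is a constant root.

\item The blow-up over $F_j$ is nontrivial if and only if $\beta_j=\eta_a$ for
some $a$. In that case $S_a=\C P^{d_a}$, $\pm g_a$ is the Fubini--Study metric
of holomorphic sectional curvature $\pm c\prod_{k\ne j}(\beta_j-\beta_k)$,
$\cL_{j,a}=\cO(-1)$, and $\cL_{k,a}=\cO$ for $k\ne j$. The other constant roots
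lie outside $[\beta_0,\beta_\ell]$.

\item On $M^0$ the structure is \eqref{nf}, where $\theta$ is a principal
$\T$-connection over $S_\Delta$, and the $\Theta_i$ are restrictions of one
smooth function $\Theta$ on $[\beta_0,\beta_\ell]$ satisfying \eqref{bc}. The
K\"ahler quotient metrics pull back to $\sum_aP(\eta_a)g_a$ on $S$. The fibres
of $\hat M\to S_\Delta$ carry the orthotoric metric defined by $\Theta$, that
is, \eqref{nf} with $N=0$.
\end{enumerate}
Conversely, any projective data \textup(Definition~\textup{\ref{data}}\textup)
arise from a blow-down of a bundle $\PP(\cL_0\oplus\dots\oplus\cL_\ell)\to
\prod_aS_a$. The blow-down does not depend on $\Theta$ as a complex manifold,
and \eqref{nf} defines on it a global K\"ahler metric with a hamiltonian
$2$-form of order $\ell$.
\end{thm}

\begin{proof}
If $\ell=0$, then $\phi$ is parallel and the theorem reduces to the de Rham
decomposition: take $\beta_0$ different from all the $\eta_a$,
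$C_a=1/(\beta_0-\eta_a)$ and $\cL_0=\cO$, and in the converse take the product
itself. So let $\ell\ge1$. The converse is Proposition~\ref{sufficient},
together with \eqref{blowup}.

Given $M$, fix $k$, if possible so that $\beta_k$ is not a constant root. Let
$(X,g,J)$ be the complete K\"ahler manifold built from the data of
Proposition~\ref{necessary}, and let $\Gamma=\pi_1(S_\Delta)$. The bundle $Y_X$
and the pullback of $Y$ to $S$ are principal $\T$-bundles with connections of
the same curvature \eqref{curv}. Since $S$ is simply connected, they are
isomorphic as bundles with connection. We obtain a regular covering
\[
X^0=D\times Y_X\to D\times Y=M^0
\]
with group $\Gamma$. Both sides are given by \eqref{nf}, so it is an
equivariant holomorphic local isometry. By Lemma~\ref{extend}, it extends to a
holomorphic local isometry $X\to M$, and the action of $\Gamma$ extends to $X$.
As $X$ is complete, $X\to M$ is a covering. It preserves $\bs$, so the preimage
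of $M^0$ is $X^0$, and the preimage of $\bs^{-1}(F_j)$ is $Z_j$. Hence
\[
M=X/\Gamma.
\]

(i) This follows from Propositions~\ref{box} and~\ref{torus}. The $X_j$ are
inward normals to $\Delta$, and any $\ell$ of them form a lattice basis, which
is the Delzant condition.

(ii) Blowing up is a local operation, so $\hat M=\hat X/\Gamma$. The group
$\Gamma$ acts on $X^0\to S$ by automorphisms of the principal bundle. The
induced action on \eqref{blowup} agrees with its action on the blow-up, since
they agree on the dense set $X^0$. Thus
\[
\hat M=M^0\times_{\T^c}\C P^\ell=\PP(\cL_0\oplus\dots\oplus\cL_\ell),
\]
where $\cL_j$ is associated to $M^0$ by the character $t_j/t_k$. In any such
presentation $\cL_j\otimes\cL_k^{-1}$ is this associated bundle, which gives
uniqueness.

(iii) The pullback of $\cL_j$ to $S$ is $L_j\otimes L_k^{-1}$, and
\eqref{chern} is the class $-\lambda_{ja}[\omega_a/2\pi]$. If $\beta_k$ is not
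a constant root, then $\lambda_{ka}=0$ for every $a$, so $L_k$ is trivial.
Finally, every monic polynomial of degree $\ell$ is an affine combination of
the $q_j$, so the numbers $q_j(\eta_a)$ are not all equal. Hence some
$\lambda_{ja}$ is nonzero, and $S_a$ is Hodge.

(iv) This is contained in Proposition~\ref{necessary} and \S\ref{s:bundle}.

(v) This is Proposition~\ref{box}, Lemma~\ref{smooth} and
Proposition~\ref{torus}. For the last assertion, restrict \eqref{nf} to a
fibre, on which the $g_a$ and $d\theta_r$ vanish.
\end{proof}

\begin{rem}\label{compare}
Our wording departs from that of \cite[Theorem~5]{ACGT2}, in its arXiv version,
at four points. Each change is forced.
\begin{enumerate}
\item The sign of $\Theta$ on $(\beta_{i-1},\beta_i)$ is printed there as
$(-1)^{m-i}$. Positivity of \eqref{nf} requires $(-1)^{\ell-i}$.

\item Formula \eqref{chern} is obtained there up to a sign convention. The
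minus sign is the one compatible with $\cL_{j,a}=\cO(-1)$.

\item The $S_a$ need not be Hodge when $\ell=0$: take $\phi=\omega$ on a
nonprojective K3 surface.

\item The line bundles are normalized there after passing to the cover $S$, and
we have made the resulting common factor explicit. It cannot always be removed
(compare the extra hypothesis in \cite[Theorem~1]{ACGT3}).
\end{enumerate}
Here is an example for the last point. Let $T$ be an abelian surface of Picard
number one. Flat $\C P^1$-bundles $W\to T$ with holonomy in $(\Z/2)^2\subset
PU(2)$ realize as $w_2(W)$ every product of two classes in $H^1(T,\Z/2)$. So we
may choose $W$ with $w_2(W)$ outside the image of the N\'eron--Severi group.
Then $W$ is not the projectivization of a holomorphic vector bundle. Carry out
section~\ref{s:model} over $S'=T$, with $\ell=1$ and $n_0=n_1=1$, twisting both
copies of $\C^2$ by this holonomy. The result has $S_\Delta=W\times_TW$. A
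holomorphic line bundle on $S_\Delta$ of fibre degree $(-1,0)$ would restrict
on the diagonal to one of fibre degree $-1$ on $W$, and none exists.
\end{rem}

\end{document}
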